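\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\lr}{\operatorname{lr}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\begin{document}

\title[Surjective cellular automata]{Almost all surjective cellular automata on a large alphabet have dense periodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for a fixed span and a growing alphabet, almost all surjective one-dimensional cellular automata are permutive. This determines their number asymptotically and proves the conjecture on the density of periodic points for almost all of them. Using Hrushovski's theorem, we also prove the analog of the conjecture, in every dimension, when the alphabet is an irreducible variety over $\bar\F_p$.
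\end{abstract}
\maketitle

\section{Introduction}
Let $A$ be a set with $N$ elements and let $m\ge 1$. A \emph{rule} of span $m+1$ is a map $f:A^{m+1}\to A$. It defines the cellular automaton
$$\tau:A^\Z\to A^\Z,\qquad \tau(x)_j=f(x_j,\dots,x_{j+m}).$$
We call $f$ \emph{surjective} if $\tau$ is. The simplest surjective rules are the \emph{right permutive} ones, which are bijective in the last variable whenever the others are fixed, and the \emph{left permutive} ones, defined in the same way with the first variable. There are $(N!)^{N^m}$ rules of each kind. We say \emph{permutive} for left or right permutive.

A configuration is \emph{jointly periodic} if it is periodic both for the shift $\sigma$ and for $\tau$. It is conjectured that such configurations are dense as soon as $\tau$ is surjective \cite[Conjecture~1.1]{BL}, and the same question is open on $\Z^d$ for $d\ge2$. Boyle and Kitchens \cite{BK} proved density for closing automata, which include the permutive ones. Blanchard and Tisseur \cite{BT} proved it for surjective automata with a point of equicontinuity, and B\'eaur and Kari \cite{BeK} for surjective group cellular automata in any dimension.

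To know how much of the conjecture these theorems cover, one has to count surjective rules. For $N=2$ they were enumerated up to span $5$ by Hedlund, Appel and Welch \cite{HAW}. Vu, Schnitzer and Ewing \cite{VSE} experimented with span $6$, and asked whether the proportion of surjective rules satisfying the conjecture tends to $1$ as the span grows. For a fixed span and $N\to\infty$, Gravner and Kulhanek \cite{GK} recently showed that the probability that a random rule is surjective tends to $0$. They bound it by the probability that all fibers of $f$ have the same size, which is $\exp(-\Theta(N\log N))$, whereas the permutive rules only give the lower bound $\exp(-N^{m+1})$.

We solve the counting problem for large alphabets, in every span (see Theorem \ref{thm:count} and Corollary \ref{cor:count}):

\begin{thm}\label{thm:A}
Fix $m\ge1$. For $N$ large enough, at most
$$\exp\Big(-\frac{N^{m+1}}{500m}\Big)\,(N!)^{N^m}$$
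rules of span $m+1$ on $N$ symbols are surjective without being permutive. Consequently there are $(2+o(1))(N!)^{N^m}$ surjective rules, and the proportion of them whose jointly periodic points are not dense is at most $\exp(-N^{m+1}/500m)$.
\end{thm}

There is a second natural way to make the alphabet large. Following Gromov \cite{Gr}, one takes for it an algebraic variety $X$, and for the rule a morphism $f:X^{[0,r]^d}\to X$. This defines an \emph{algebraic cellular automaton} $\tau$ on $X^{\Z^d}$. (Other neighbourhoods reduce to $[0,r]^d$ after composing with a shift, which changes neither the image nor the jointly periodic points.) A set of configurations is \emph{Zariski dense} if its projection to $X^S$ is so for every finite $S\subset\Z^d$, and $\tau$ is \emph{dominant} if its image is Zariski dense. A configuration is jointly periodic if it is periodic for $\tau$ and has a finite $\Z^d$-orbit. Here the conjecture holds without exceptions (see Theorem \ref{thm:alg}):

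\begin{thm}\label{thm:B}
Let $X$ be an irreducible variety over $\bar\F_p$ and let $d\ge1$. An algebraic cellular automaton on $X^{\Z^d}$ is dominant if and only if its jointly periodic points are Zariski dense. In particular, they are Zariski dense if it is surjective.
\end{thm}

\noindent
We do not prove the conjecture for every rule on a finite alphabet. Nor do we answer the question of \cite{VSE}, in which $N$ is fixed and $m$ grows.

The idea behind Theorem \ref{thm:A} is to replace surjectivity by a property of linear algebra. A rule labels the edges of the de Bruijn graph, and so defines one adjacency matrix $M_a$ for each symbol $a$. If the rule is surjective and not permutive, then, after a reflection if necessary, the $M_a$ have a common invariant subspace of at most about half the full dimension. This subspace contains the constants, and a function which depends substantially on the last letter. We show that such a subspace is less likely than permutivity.

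The count has two cases, according to the rank of the subspace on the sets of successors of a vertex. If this rank is small, the number of times each symbol occurs at each vertex is essentially prescribed. This alone is as unlikely as permutivity, and the nonconstant function gives a further exponential saving. If the rank is large, we reveal the symbols in $2m$ rounds. With overwhelming probability, each round multiplies by about $\sqrt N$ the size of the sets on which the subspace has large rank, until the subspace is almost everything.

For Theorem \ref{thm:B}, we first show that dominance passes to suitable quotients $\Z$ of $\Z^d$. On $\Z$, the solutions of $\tau x=\sigma^Lx$ are the orbits of a shift register on $X^L$. We find a large subvariety on which this register is dominant, and Hrushovski's theorem \cite{Hr} provides its periodic points.

Section 2 constructs the invariant subspace, and Section 3 contains the count. Section 4, which is independent of them, treats varieties. Section 5 discusses the limits of both arguments.

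\section{Reduction to a problem on invariant subspaces}
Put $V=A^m$ and $E=V\times A=A^{m+1}$. We call the elements of $V$ \emph{states}, and view $(u,x)\in E$ as an edge from $u=u_1\dots u_m$ to $u\cdot x=u_2\dots u_mx$, with label $f(u,x)$. There is exactly one path of length $m$ from any state to any other. A \emph{block} is a set consisting of the $N$ states with given first $m-1$ letters. The successors of $u$ form a block $Z(u)$, and every block arises from $N$ states $u$.

For $a\in A$ and a function $\varphi$ on $V$, put
$$(M_a\varphi)(u)=\sum_{x:\ f(u,x)=a}\varphi(u\cdot x).$$
For a word $w=a_1\dots a_\ell$, put $M_w=M_{a_1}\cdots M_{a_\ell}$. The entry $M_w(u,v)$ counts the paths from $u$ to $v$ labelled $w$. We write $\one$ for the constant function $1$.

In this section $f$ is surjective. By Hedlund's theorem \cite[Theorem~5.4]{He}, every word of length $\ell$ is the image of exactly $N^m$ words of length $\ell+m$. This says that
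\begin{equation}\label{eq:bal}
\langle\one,M_w\one\rangle=|V|\quad\text{for all } w.
\end{equation}
It follows that the entries of $M_w$ are $0$ or $1$. Otherwise some $M_{ww'}$ would have a diagonal entry $\ge2$, and its powers would contradict \eqref{eq:bal}. Let $W\subset\Q^V$ be the span of all the $M_w\one$, the empty word included. It is stable under every $M_a$.

\begin{lem}\label{lem:dim}
Either $f$ or the reflected rule $f(x_m,\dots,x_0)$ satisfies $\dim W\le(|V|+1)/2$.
\end{lem}
\begin{proof}
Let $W'$ be the span of the $M_w^{\rm t}\one$. Up to reversing the states, it is the space $W$ of the reflected rule. By \eqref{eq:bal}, $\langle M_{w'}^{\rm t}\one,M_w\one\rangle=|V|$ for all $w,w'$. So the scalar product has rank $1$ on $W'\times W$, and $\dim W+\dim W'\le|V|+1$.
\end{proof}

We write $u\sim v$ if all functions in $W$ take the same value at $u$ and $v$. The integer $R$ in the next proof is a Welch index, and the argument is a variant of Welch's (see \cite[Section~14]{He}).

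\begin{lem}\label{lem:types}
Assume that $f$ is not right permutive. Then
\begin{itemize}
\item[i)] $W$ is spanned by functions with values in $\{0,1\}$;
\item[ii)] every class of $\sim$ has at most $|V|/2$ elements.
\end{itemize}
\end{lem}
\begin{proof}
Let $R=(M_{w_0}\one)(u_0)$ be the largest value taken by any $M_w\one$. It is finite by \eqref{eq:bal}, and $R\ge2$ since two edges leaving some state have the same label. We have
\begin{equation}\label{eq:mart}
M_w\one=\frac1N\sum_aM_{wa}\one .
\end{equation}
So a value $0$ or $R$ persists when $w$ is extended to the right. A nonzero value at $u$ can be turned into $R$: take the end of a path from $u$ labelled $w$, append to $w$ the label of the path of length $m$ from there to $u_0$, and then append $w_0$.

Call $w$ saturated if $M_w\one$ has values in $\{0,R\}$. Treating the states one after the other, we see that every word becomes saturated after appending a suitable word of bounded length, and then stays so. Hence the proportion of saturated words among the extensions of $w$ of length $\ell$ tends to $1$ as $\ell\to\infty$. By \eqref{eq:mart}, $M_w\one$ lies in the span of the vectors attached to saturated words. This gives i).

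Let $S_w$ be the set of ends of the paths from $u_0$ labelled $w_0w$. For every $w'$ we have $\sum_{v\in S_w}(M_{w'}\one)(v)=R$. Given $u\in S_w$, we can choose $w'$ with $(M_{w'}\one)(u)=R$, and then $M_{w'}\one$ vanishes on the rest of $S_w$. So $S_w$ meets each class $C$ at most once. All entries of $\sum_{|w|=m}M_w$ are $1$, so every state lies in $S_w$ for exactly $R$ words $w$ of length $m$. Thus $R|C|\le N^m$, which gives ii).
\end{proof}

For a prime $p$, let $W_p\subset\F_p^V$ be the image of $W\cap\Z^V$. It has the same dimension as $W$, contains $\one$, and is stable under the $M_a$. For $\varphi\in\F_p^V$ and a block $Z$, let $\beta(\varphi,Z)$ be the largest proportion of $Z$ on which $\varphi$ takes a single value.

\begin{prop}\label{prop:phi}
If $f$ is not right permutive, there is $\varphi\in W_p$ such that the average of $1-\beta(\varphi,Z)$ over all blocks is at least $1/48m$.
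\end{prop}
\begin{proof}
For $1\le j\le m$, choose two uniformly random states $u,u'$ whose first $m-j$ letters agree and whose last $j$ letters are independent. Let $\epsilon_j$ be the probability that $u\not\sim u'$. By Lemma \ref{lem:types} ii), $\epsilon_m\ge1/2$. Call a state typical if its class contains more than two thirds of its block. The proportion of atypical states is at most $3\epsilon_1$.

Let $j<m$, and let $x,x'$ be independent random letters. The pair $(u\cdot x,u'\cdot x')$ has the law which defines $\epsilon_{j+1}$. Suppose that these two states are typical and inequivalent. By Lemma \ref{lem:types} i), some $g\in W$ with values in $\{0,1\}$ separates them. Then one of the sums of $g$ over $Z(u)$ and $Z(u')$ is $>2N/3$, and the other is $<N/3$. These sums are the values of $\sum_aM_ag\in W$ at $u$ and $u'$, so $u\not\sim u'$. Therefore $\epsilon_{j+1}\le\epsilon_j+6\epsilon_1$, and $\epsilon_1\ge1/12m$.

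Again by Lemma \ref{lem:types} i), a uniformly random element of $W_p$ separates two given inequivalent states with probability at least $1/2$. So some $\varphi\in W_p$ separates two random states of a random block with probability at least $1/24m$. In a given block this probability is at most $1-\beta^2\le2(1-\beta)$.
\end{proof}

\section{The proof of the counting theorem and its corollary}
For a subspace $U\subset\F_p^V$, define its \emph{local rank} by
$$\lr(U)=\sum_{Z\text{ a block}}\dim U|_Z .$$
Put $\kappa_p=\sum_{h\ge p}2^h/h!$. We fix a prime $p$, and then $\eta>0$, both depending only on $m$, such that
\begin{equation}\label{eq:const}
\kappa_p\le\frac1{800m},\qquad 3\eta\log p\le\frac1{800m}.
\end{equation}
Throughout this section $N$ is large in terms of $m$, and the bounds implicit in $O(\cdot)$ and $o(\cdot)$ depend only on $m$.

\begin{lem}\label{lem:row}
Let $Z$ be a block, let $\varphi\in\F_p^V$ and $\beta=\beta(\varphi,Z)$, and let $c_a,d_a\in\F_p$ for $a\in A$. The number of maps $g:Z\to A$ such that, in $\F_p$,
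$$|g^{-1}(a)|=c_a,\qquad\sum_{g(v)=a}\varphi(v)=d_a\qquad(a\in A)$$
is at most $(eN)^p\,N!\,\exp\big(N\kappa_p-N(1-\beta)/4\big)$.
\end{lem}
\begin{proof}
Let $t$ run over the values of $\varphi$ on $Z$, and let $n_t$ be their multiplicities. The number in question is $\prod_tn_t!$ times the coefficient of $\prod_tz_t^{n_t}$ in $\prod_aP_a$, where
$$P_a=\sum_h\prod_t\frac{z_t^{h_t}}{h_t!}.$$
The sum is over the families $h=(h_t)$ of nonnegative integers with $\sum h_t=c_a$ and $\sum th_t=d_a$ in $\F_p$.

Put $z=1+(1-\beta)/3\le4/3$ and evaluate at $z_t=zn_t/N$. The terms of $P_a$ of degree $\ge p$ contribute at most $\kappa_p$. The other terms all have the same degree $s$. They contribute at most $1$ if $s=0$. They contribute at most $z\beta\le1$ if $s=1$, since $t=d_a$ is then determined. They contribute at most $z^s/s!\le1$ if $s\ge2$. So $P_a\le1+\kappa_p$.

All coefficients are nonnegative, and $n!\le eN(n/e)^n$ for $1\le n\le N$. Hence our number is at most
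$$(1+\kappa_p)^N\prod_tn_t!\Big(\frac N{zn_t}\Big)^{n_t}\le e^{N\kappa_p}(eN)^p(N/e)^Nz^{-N}.$$
We conclude with $(N/e)^N\le N!$ and $\log z\ge(1-\beta)/4$.
\end{proof}

\begin{prop}\label{prop:small}
At most $\exp(-|E|/400m)\,(N!)^{|V|}$ surjective rules are not right permutive and satisfy $\lr(W_p)\le\eta|V|$.
\end{prop}
\begin{proof}
We first choose the function $\varphi$ of Proposition \ref{prop:phi}, in at most $p^{|V|}$ ways. We then choose the spaces $W_p|_Z$, by giving their dimensions and a basis of each, in at most $2^{|V|}p^{\eta|E|}$ ways. The $2N$ functions $M_a\one$ and $M_a\varphi$ lie in $\bigoplus_ZW_p|_Z$, so there are at most $p^{2\eta|E|}$ choices for them.

Once these choices are made, the labels of the edges leaving a state $u$ are subject to conditions as in Lemma \ref{lem:row}, with $Z=Z(u)$. Multiplying over $u$, we find at most
$$(N!)^{|V|}\exp\Big(|E|\Big(3\eta\log p+\kappa_p-\frac1{192m}+o(1)\Big)\Big)$$
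rules. The claim follows from \eqref{eq:const}.
\end{proof}

We turn to the case of large local rank, in which surjectivity plays no further role.

\begin{lem}\label{lem:hot}
Let $B$ be a finite set. An affine subspace of dimension at most $\Delta$ of $(\F_p^B)^s$ contains at most $(1+\Delta/s)^s$ tuples $(e_{a_1},\dots,e_{a_s})$ of standard basis vectors.
\end{lem}
\begin{proof}
Let $d_1+\dots+d_l$ be the dimension of its projection to the first $l$ factors. When the first $l-1$ components are given, the $l$-th lies in an affine space of dimension $d_l$, which contains at most $1+d_l$ standard basis vectors. Finally $\prod_l(1+d_l)\le(1+\Delta/s)^s$.
\end{proof}

\begin{prop}\label{prop:large}
There are at most $e^{-2|E|}N^{|E|}$ rules for which some subspace $U\subset\F_p^V$, stable under all the $M_a$, satisfies
$$\lr(U)\ge\eta|V|,\qquad\dim U\le\tfrac23|V|.$$
\end{prop}
\begin{proof}
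Put $J=2m$, $\theta=\eta/4m$, $c=\theta/4J$ and $\lambda=(\log N)^{-1/3}$.

\smallskip\noindent
\emph{Step 1: partitions of $V$.} Cut $A$ into parts of size between $\sqrt N$ and $3\sqrt N$. For $0\le j\le m-2$, let $\sP_{2j}$ be the partition of $V$ according to the first $m-j-1$ letters. Let $\sP_{2j+1}$ be the partition according to the first $m-j-2$ letters and the part containing the next letter. For $2m-2\le i\le J$, put $\sP_i=\{V\}$. Thus $\sP_0$ is the partition into blocks, and all members of the $\sP_i$ are unions of blocks. For $P\in\sP_{i-1}$ and $P'\in\sP_i$ we have:
\begin{itemize}
\item[a)] $|P'|\le3\sqrt N\,|P|$;
\item[b)] if $u$ is uniform in $P'$, then all blocks contained in $P$ are equally likely to be $Z(u)$.
\end{itemize}
For b), note that membership in $P'$ does not depend on the last $\lfloor i/2\rfloor+1$ letters. So the probability that a random successor of $u$ equals $v$ does not depend on the last $\lfloor i/2\rfloor+2$ letters of $v$, and two states of $P$ differ only there.

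Given a subspace $T\subset\F_p^V$, we call $Y\subset V$ \emph{free} for $(T,\sP_i)$ if, for every $P\in\sP_i$, the evaluations at the points of $Y\cap P$ are linearly independent on $T$.

\smallskip\noindent
\emph{Step 2: the data attached to a rule.} Call a state heavy if more than $\lambda N$ of the edges leaving it have the same label. The proportion of rules with at least $\lambda|V|$ heavy states is at most
$$2^{|V|}\big(N2^NN^{-\lambda N}\big)^{\lambda|V|}\le e^{-3|E|},$$
since $\lambda^2\log N\to\infty$. We discard these rules. Let $f$ be one of the others, with a subspace $U$ as in the statement.

The restrictions to a block $Z$ of $N$ independent uniform elements of $U$ span a space of expected dimension at least $\frac12\dim U|_Z$. So there are a subspace $T_0\subset U$ spanned by $N$ elements and a set $Y_0$, free for $(T_0,\sP_0)$, with $|Y_0|\ge\eta|V|/2$. Define
$$Y_0^*=Y_0,\qquad Y_i^*=\{u:\ |Z(u)\cap Y_{i-1}^*|\ge\theta N\}.$$
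Then $|Y_i^*|\ge|Y_{i-1}^*|-\theta|V|$, so $Y_m^*$ is not empty. For $i\le m$, membership in $Y_i^*$ does not depend on the first $i$ letters, by induction on $i$. Hence $Y_i^*=V$ for all $i\ge m$.

We claim that there is a partition $A=B_1\sqcup\dots\sqcup B_J$ such that, with $E_i=f^{-1}(B_i)$, for every $i$:
\begin{itemize}
\item[c)] $|B_i|\ge N/2J$;
\item[d)] all but $O(\lambda|V|)$ states of $Y_i^*$ have at least $2cN$ edges of $E_i$ leading to $Y_{i-1}^*$.
\end{itemize}
To see this, put each symbol independently in a uniformly random $B_i$. If $u\in Y_i^*$ is not heavy, the number of edges in d) has mean at least $4cN$ and variance at most $\lambda N^2$. By Chebyshev's inequality, it is less than $2cN$ with probability $O(\lambda)$. By Markov's inequality, d) holds for all $i$ with probability at least $1/2$, for a suitable implicit constant. As c) holds with probability $1-o(1)$, the claim follows.

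There are at most $p^{|E|}2^{|V|}J^NJ^{|E|}=e^{O(|E|)}$ possibilities for the data $\big(T_0,Y_0,(B_i),(E_i)\big)$. We fix such data, with the properties above. Label the edges independently, those of $E_i$ uniformly in $B_i$, and put
$$T_i=\sum_{a\in B_i}M_aT_{i-1}\qquad(1\le i\le J).$$
For a rule which gave rise to these data, we have $T_J\subset U$. Since $\lambda\log N\to\infty$, it is enough to prove that
\begin{equation}\label{eq:goal}
{\rm Prob}\big(\dim T_J\le\tfrac23|V|\big)\le J\,2^{|V|}N^{-c\lambda|E|/5}.
\end{equation}

\smallskip\noindent
\emph{Step 3: one round.} Order $V$. Suppose that the labels on $E_1,\dots,E_{i-1}$ have been revealed. They determine $T_{i-1}$ and, by induction, a set $Y_{i-1}$ which is free for $(T_{i-1},\sP_{i-1})$. Let $t(v)\in T_{i-1}^\vee$ be the evaluation at $v$, and put
$$\rho(u)=\sum_{x:\ (u,x)\in E_i}e_{f(u,x)}\otimes t(u\cdot x)\ \in\ \F_p^{B_i}\otimes T_{i-1}^\vee .$$
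This is the pullback of the evaluation at $u$ under the surjection
$$T_{i-1}^{B_i}\to T_i,\qquad(\varphi_a)\mapsto\sum_aM_a\varphi_a .$$
Let $\Sigma_u$ be the span of the $\rho(v)$ for the $v<u$ lying in the same member of $\sP_i$ as $u$. Then
$$Y_i=\{u:\ \rho(u)\notin\Sigma_u\}$$
is free for $(T_i,\sP_i)$.

For a block $Z$, put $L_Z=\F_p^{B_i}\otimes\langle t(v):v\in Y_{i-1}\cap Z\rangle$. Call $u$ \emph{eligible} if
\begin{itemize}
\item[1)] at least $cN$ edges of $E_i$ lead from $u$ to $Y_{i-1}$, and
\item[2)] $\dim(\Sigma_u\cap L_{Z(u)})\le N^{7/4}$.
\end{itemize}
We reveal the labels on $E_i$ state by state. Whether $u$ is eligible is known before its own edges are revealed. If it is, select $s=\lceil cN\rceil$ edges as in 1), with ends $v_1,\dots,v_s$, and reveal the other edges from $u$ first. The $t(v_l)$ are linearly independent. For the labels $a_1,\dots,a_s$ which give $\rho(u)\in\Sigma_u$, the vectors $\sum_le_{a_l}\otimes t(v_l)$ lie in a single coset of $\Sigma_u\cap L_{Z(u)}$. By Lemma \ref{lem:hot} and c), the conditional probability that $u\notin Y_i$ is at most
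$$\Big(\frac{2J\,(1+N^{3/4}/c)}{N}\Big)^s\le N^{-cN/5}.$$
So the probability that at least $\lambda|V|$ eligible states lie outside $Y_i$ is at most $2^{|V|}N^{-c\lambda|E|/5}$.

\smallskip\noindent
\emph{Step 4: conclusion.} Assume that this happens in none of the $J$ rounds. We show by induction that $|Y_i^*\setminus Y_i|=o(|V|)$. This is clear for $i=0$.

Each state receives $N$ edges. So at most $|Y_{i-1}^*\setminus Y_{i-1}|/c$ states have more than $cN$ successors in $Y_{i-1}^*\setminus Y_{i-1}$. By d), all but $o(|V|)$ states of $Y_i^*$ therefore satisfy 1).

For 2), fix $P'\in\sP_i$, and let $\Sigma$ be the span of all $\rho(u)$ with $u\in P'$. For $P\in\sP_{i-1}$, the sum of the $L_Z$ with $Z\subset P$ is direct, because $Y_{i-1}$ is free. By a), the number of blocks $Z\subset P$ with $\dim(\Sigma\cap L_Z)>N^{7/4}$ is thus at most
$$|P'|\,N^{-7/4}\le3N^{-1/4}\cdot|P|/N,$$
and $|P|/N$ is the number of blocks in $P$. By b), and since $\Sigma_u\subset\Sigma$, condition 2) fails for a proportion at most $3N^{-1/4}$ of the states of $P'$.

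So all but $o(|V|)$ states of $Y_i^*$ are eligible, which completes the induction. As $Y_J^*=V$ and $\sP_J=\{V\}$, we obtain $\dim T_J\ge|Y_J|=(1-o(1))|V|$. This proves \eqref{eq:goal}.
\end{proof}

\begin{thm}\label{thm:count}
For $N$ large enough in terms of $m$, the number of surjective rules which are not permutive is at most $\exp(-|E|/500m)\,(N!)^{|V|}$.
\end{thm}
\begin{proof}
Reflection preserves this set of rules. By Lemma \ref{lem:dim}, at the cost of a factor $2$ we may count only those with $\dim W_p\le(|V|+1)/2\le\frac23|V|$. If $\lr(W_p)\le\eta|V|$, Proposition \ref{prop:small} applies. Otherwise Proposition \ref{prop:large} applies with $U=W_p$. Since $N^{|E|}\le e^{|E|}(N!)^{|V|}$, the total is at most
$$2\big(e^{-|E|/400m}+e^{-|E|}\big)(N!)^{|V|}.\qedhere$$
\end{proof}

\begin{cor}\label{cor:count}
Fix $m\ge1$ and let $N\to\infty$.
\begin{itemize}
\item[i)] There are $(2+o(1))(N!)^{N^m}$ surjective rules. So a uniformly random rule is surjective with probability $(2+o(1))(N!/N^N)^{N^m}$.
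\item[ii)] Among the surjective rules, the proportion whose jointly periodic points are not dense is eventually at most $\exp(-N^{m+1}/500m)$.
\end{itemize}
\end{cor}
\begin{proof}
For a random right permutive rule and a fixed $v\in A^m$, the $N$ values $f(x,v)$, $x\in A$, are independent and uniform. So such a rule is also left permutive with probability at most $N!/N^N=o(1)$. Together with Theorem \ref{thm:count}, this gives i).

For ii), we need density for permutive rules. This is a case of the theorem of Boyle and Kitchens \cite{BK}, and we recall the argument. By reflection, assume that $f$ is left permutive. For $L>m$, the shift register
\begin{equation}\label{eq:reg}
\Theta(v_0,\dots,v_{L-1})=\big(v_1,\dots,v_{L-1},f(v_0,\dots,v_m)\big)
\end{equation}
is a permutation of $A^L$. So every word of length $L$ extends to a periodic sequence $x$ with $x_{j+L}=f(x_j,\dots,x_{j+m})$ for all $j$. Then $\tau x=\sigma^Lx$, and $x$ is jointly periodic.
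\end{proof}

\section{The case where the alphabet is a variety}
Let $X$ be an irreducible variety of dimension $n$ over an algebraically closed field $k$. Let $\tau$ be the automaton on $X^{\Z^d}$ defined by a morphism $f:X^{[0,r]^d}\to X$. Fix an integer $b$ with
$$n(b+r)^d<(n+1)b^d,$$
and consider the boxes $Q=[0,b)^d$ and $Q'=[0,b+r)^d$ in $\Z^d$. Then $\tau$ induces a morphism $\tau_Q:X^{Q'}\to X^Q$.

We use points of $X$ with values in a large algebraically closed extension of $k$. A family of such points is \emph{generic} over a field $K$ if any $\ell$ of them generate an extension of $K$ of transcendence degree $n\ell$. When $K$ is not mentioned, it is $k$. The \emph{locus} of a finite tuple is the smallest closed $k$-subvariety containing it. If $x=(x_j)_{j\in\Z}$ is generic, the shift defines a $k$-automorphism of $k(x)$, and an automaton on $X^\Z$ is dominant exactly when it sends $x$ to a generic family.

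For a homomorphism $\pi:\Z^d\to\Z$, define $\tau_\pi$ on $X^\Z$ and $\pi^*:X^\Z\to X^{\Z^d}$ by
$$\tau_\pi(x)_j=f\big((x_{j+\pi(h)})_{h\in[0,r]^d}\big),\qquad(\pi^*x)_g=x_{\pi(g)}.$$
Then $\tau\circ\pi^*=\pi^*\circ\tau_\pi$, and $\pi^*$ preserves joint periodicity.

\begin{prop}\label{prop:descent}
If $\tau_Q$ is dominant and $\pi$ is injective on $Q'$, then $\tau_\pi$ is dominant.
\end{prop}
\begin{proof}
Let $x$ be generic and $y=\tau_\pi x$. By the hypotheses, $y_{\pi(Q)}$ is generic. Let $t_1,\dots,t_n$ be a transcendence basis of $k(X)$. The field $k(x_{\pi(Q')})$ has transcendence degree $n|Q'|-n|Q|<|Q|$ over $k(y_{\pi(Q)})$. So for each $i$, the elements $t_i(x_j)$, $j\in\pi(Q)$, are algebraically dependent over $k(y_{\pi(Q)})$. Hence one of them is algebraic over the field generated by $y_{\pi(Q)}$ and those of smaller index $j$.

Let $s$ be the diameter of $\pi(Q)$. Applying powers of the shift, we see that every $x_j$ is algebraic over $k(x_{[j-s,j)},y_{[j-s,j+s]})$. By induction, $x_{[0,\ell)}$ is algebraic over $k(x_{[-s,0)},y_{[-s,\ell+s)})$. Therefore
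$$\trdeg_kk(y_{[-s,\ell+s)})\ge n\ell\quad\text{for all }\ell,$$
which falls short of the maximum by at most $2ns$. If $y$ were not generic on some interval, then on a union of $2ns+1$ consecutive translates of that interval it would fall short by more than $2ns$. So $y$ is generic.
\end{proof}

For $d=1$ and $L>r$, formula \eqref{eq:reg}, with $r$ in place of $m$, defines a morphism $\Theta:X^L\to X^L$. It need not be dominant, even if $\tau$ is bijective. The next proposition is a substitute.

\begin{prop}\label{prop:helix}
Let $d=1$, let $\tau$ be dominant, and let $\ell>r$. There are $L>\ell$ and an irreducible closed subvariety $Y\subset X^L$ such that $\Theta$ maps $Y$ dominantly to itself, and the projection of $Y$ to the first $\ell$ factors is dominant.
\end{prop}
\begin{proof}
Let $x$ be generic, $y=\tau x$ and $K=k(x_j:j\ge0)$. The integers
$$\delta(a)=na-\trdeg_KK(y_{-a},\dots,y_{-1})$$
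form a nondecreasing sequence. The $y_j$ with $j<0$ involve only the $x_j$ with $j<r$. So the transcendence degree above can be computed over $k(x_0,\dots,x_{r-1})$ instead of $K$. Since $y$ is generic, $\delta(a)\le nr$. Hence $\delta(a+1)=\delta(a)$ for some $a\ge1$. After a shift, this says that
\begin{equation}\label{eq:free}
y_{-a}\ \text{ is generic over }\ k(x_1,x_2,\dots;\,y_{-a+1},\dots,y_0).
\end{equation}

Put $L=\ell+a$, and let $Y$ be the locus of
$$v=(x_0,\dots,x_{\ell-1},y_{-a},\dots,y_{-1}).$$
It dominates the first $\ell$ factors. We compare $\Theta(v)$ with the shifted tuple $v^+$, whose locus is also $Y$:
\begin{align*}
\Theta(v)&=(x_1,\dots,x_{\ell-1},\ y_{-a},\ y_{-a+1},\dots,y_0),\\
v^+&=(x_1,\dots,x_{\ell-1},\ x_\ell,\ y_{-a+1},\dots,y_0).
\end{align*}
They differ in one entry only, and in both tuples this entry is generic over the others. For $\Theta(v)$ this follows from \eqref{eq:free}, and for $v^+$ from $\ell>r$. So both loci are the product of $X$ with the locus of the common entries. Thus $\Theta(v)$ has locus $Y$, which is the assertion.
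\end{proof}

We use Hrushovski's theorem in the following form (\cite[Corollary~1.2]{Hr}; see \cite[Theorem~0.1]{V} for a geometric proof). \emph{Let $Y$ be an irreducible variety over $\bar\F_p$, defined over $\F_q$, with geometric Frobenius $\Phi$. Let $\Gamma\subset Y\times Y$ be an irreducible locally closed subvariety whose two projections are dominant. Then $\Gamma$ contains a point $(v,\Phi^e(v))$ with $e\ge1$.} The passage from this statement to periodic points is the one used in \cite{F} and in the proof of \cite[Theorem~3.14]{EM}; see also \cite{BS}.

\begin{thm}\label{thm:alg}
For $k=\bar\F_p$, the following are equivalent:
\begin{itemize}
\item[i)] $\tau_Q$ is dominant;
\item[ii)] $\tau$ is dominant;
\item[iii)] the jointly periodic points of $\tau$ are Zariski dense.
\end{itemize}
\end{thm}
\begin{proof}
Periodic points of $\tau$ lie in its image, so iii) implies ii). Clearly ii) implies i).

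Assume i), and let $S\subset\Z^d$ be finite. For a large integer $C$, the homomorphism $\pi(g)=\sum_ig_iC^{i-1}$ is injective on $S\cup Q'$ and nonnegative on $[0,r]^d$. By Proposition \ref{prop:descent}, $\tau_\pi$ is dominant. If iii) holds for $\tau_\pi$, then the images under $\pi^*$ of its jointly periodic points have dense projection to $X^S$. So we may assume that $d=1$ and that $\tau$ is dominant.

Let $\ell>r$, and let $O\subset X^\ell$ be a nonempty open set. Take $L$ and $Y$ as in Proposition \ref{prop:helix}. The preimage $O'$ of $O$ in $Y$ is nonempty and open. Choose $q$ such that $Y$ and $\Theta$ are defined over $\F_q$. The graph of $\Theta|_{O'}$ is irreducible and has two dominant projections to $Y$. By Hrushovski's theorem, there is $v\in O'$ with $\Theta(v)=\Phi^e(v)$. As $\Theta$ commutes with $\Phi$, we get $\Theta^j(v)=\Phi^{ej}(v)$ for all $j\ge0$. The point $v$ is defined over a finite field, so it is periodic for $\Theta$.

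Its orbit is a periodic sequence $x\in X^\Z$ with $(x_0,\dots,x_{L-1})=v$ and $\tau x=\sigma^Lx$. This sequence is jointly periodic, and $(x_0,\dots,x_{\ell-1})\in O$. The set of jointly periodic points is stable under the shift, so iii) follows.
\end{proof}

\section{Some remarks and questions}
\subsection{} The span enters the proof of Theorem \ref{thm:A} twice. The saving in Proposition \ref{prop:small} is of order $1/m$ per edge, and each of the $2m$ rounds in Proposition \ref{prop:large} consumes its own share of the alphabet. So the method says nothing when $N$ is fixed and $m\to\infty$. We do not know whether most surjective rules are then permutive, or at least closing. Either would answer the question of \cite{VSE}.

\subsection{} Theorem \ref{thm:B} fails over every algebraically closed field which is not algebraic over a finite field. Such a field contains an element $\alpha\neq0$ of infinite multiplicative order. The bijective automaton $(x_g)\mapsto(\alpha x_g)$, with the affine line as alphabet, has only one periodic point.

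\subsection{} The equivalence of i) and ii) in Theorem \ref{thm:alg} follows from Proposition \ref{prop:descent} alone, so it holds over any algebraically closed field. Thus dominance can be tested on one explicit box. Irreducibility of $X$ is essential here. For a finite alphabet, dominance means surjectivity, which Kari \cite{K} proved to be undecidable for $d\ge2$.

\subsection{} For a finite alphabet, one may still look for jointly periodic points among the cycles of the register \eqref{eq:reg}. Over $\bar\F_p$, Hrushovski's theorem gives periodic points of a dominant map in any prescribed nonempty open set. We know of no counterpart to this for a self-map of the finite set $A^L$, and this is where the argument of Section 4 stops short of the full conjecture.

\end{document}
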